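\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Cutoff-independent meson-loop amplitudes for $Z_c(3900)$ and $Z_c(4020)\to\psi\pi$\\ from resummed pion exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays of $Z_c(3900)$ and $Z_c(4020)$ into $J/\psi\pi$ and $\psi'\pi$ through charmed-meson loops are usually computed with adjustable form factors, and perturbative power counting calls for an unknown counterterm at leading order. We calculate them in the spin-symmetric limit, at leading power in the meson velocity and to all orders in pion exchange. The nonrelativistic triangle amplitude in use omits a recoil term of leading order, which diverges linearly. The two-loop rescattering graph diverges quadratically. We show that both divergences disappear when the tensor force between the mesons that form the charmonium is resummed. The resulting amplitude needs neither a form factor nor a transition counterterm, and we obtain it in closed form by expanding about the classical turning point. With customary couplings, $\Gamma(J/\psi\pi)/\Gamma(\psi'\pi)$ is about 80 for the lower state and about 30 for the upper one. The quotient of these ratios does not depend on the $Z_c$ or charmonium couplings. We also discuss the corrections, which are sizeable for charm.
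\end{abstract}

\maketitle

\section{Introduction}

The charged structures $Z_c(3900)$ and $Z_c(4020)$, the latter also called $Z_c(4025)$, were discovered in 2013~\cite{disc}. We write them as $Z_c$ and $Z_c'$. They lie at the $D\bar D^*$ and $D^*\bar D^*$ thresholds, and both are now known to have $J^P=1^+$~\cite{JP,BES26}. Since they decay mainly to open charm~\cite{BESDD,BES26}, charmed-meson loops are a natural source of their hidden-charm decays.

Li~\cite{Li} computed the triangle loops for $Z_c^{(\prime)}\to J/\psi\pi$, $\psi'\pi$ and $h_c\pi$ as functions of a form-factor parameter, and compared them with nonrelativistic effective field theory (NREFT). Other loop and meson-exchange calculations also rely on form factors~\cite{models,Abe}. In NREFT, Cleven {\it et al.}~\cite{Cleven11,Cleven13} estimated for the analogous decays $Z_b\to\Upsilon\pi$ that two-loop pion rescattering is comparable to the triangle and that further loops need not be small. The accepted conclusion is that a counterterm is needed at leading order to define the amplitude at all~\cite{Cleven11,review}. Recent coupled-channel analyses fit the $D^{(*)}\bar D^*\to J/\psi\pi$ transition as a free constant~\cite{Chen26,Ye26}. The dipole description of Li and Voloshin~\cite{LiVol} likewise contains an unknown constant.

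Here we sum the leading graphs with any number of loops. The new ingredient is pion exchange in the meson-pair component of the \emph{final charmonium}. Pion exchange has been studied extensively for the near-threshold states themselves~\cite{OPE,Abe}, but we know of no treatment that includes it in this role. We find that the sum has a finite limit when the cutoff is removed, although its individual terms do not. The limit contains only the couplings already present in the triangle.

Several tools come from other fields. The recoil and rescattering operators are those of nuclear pion production and of the nuclear axial charge~\cite{KR,KDR,Lensky}. The renormalization of the singular tensor force~\cite{singular}, and its softening of matrix elements~\cite{soft}, are known from the two-nucleon system. Our Eq.~(\ref{siegert}) is an identity of Siegert's type~\cite{Siegert}. The localization of an overlap at a turning point is the reflection approximation of atomic photoassociation~\cite{Julienne}.

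Section~\ref{sec:amp} derives the amplitude, Sec.~\ref{sec:num} gives numerical values and their limitations, and Sec.~\ref{sec:sum} summarizes. The appendices contain the two proofs.

\section{Transition amplitude}
\label{sec:amp}

\subsection{Interactions and power counting}

Let $\psi$ stand for $J/\psi$ or $\psi'$, and $Z$ for either state, with $I^G(J^{PC})=1^+(1^{+-})$. We work in the limit of heavy-quark spin symmetry, where $D$ and $D^*$ have a common mass $m$. The emitted pion has energy $E$ and momentum $\bm q$. Define
\begin{equation}
\kappa^2=m(2m-M_\psi),\qquad \gamma^2=m(2m-M_Z),\qquad b=\frac{\kappa^2-\gamma^2}{m}.
\end{equation}
Up to the recoil of the $\psi$, $E=b$. One has $\gamma>0$ for a bound state, $\gamma<0$ for a virtual state, and $\gamma=-ik$ above threshold. We assume $\mathrm{Re}\,\gamma>-\kappa$.

With $v=\kappa/m$, loop momenta are of order $mv$, while $E$, $q$ and $m_\pi$ are at most of order $mv^2$. Each pion exchanged between the mesons gives a factor of order $\lambda\kappa$, where
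\begin{equation}
\lambda=\frac{m}{4\pi F^2}\simeq3.6~\mathrm{fm},\qquad F\simeq93~\mathrm{MeV}.
\end{equation}
This factor is large. Following Weinberg's treatment of two nucleons~\cite{Weinberg}, we keep all powers of $\lambda\kappa$ and the leading power of $v$.

By chiral symmetry the emitted pion couples to the axial current through its derivative, up to terms proportional to $m_\pi^2$. An irreducible pion loop then costs $\kappa^2/(4\pi F)^2=v\lambda\kappa/4\pi$. Retardation, the mass of an exchanged pion and higher multipoles also cost powers of $v$. What remains are ladders of static exchanges with one emission operator.

Label the meson by $i=1$ and the antimeson by $i=2$. Let $\bm\sigma_i$ and $\tau_i^a$ be the Pauli matrices of the light-quark spin and of isospin, and $\bm v_i$ the velocity. Writing $\Phi$ for the exchanged pion field and $\pi$ for the emitted one, the required terms of the chiral Lagrangian are
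\begin{equation}
L_i=\frac{g_i}{2F}\tau_i^a\,\bm\sigma_i\cdot\bm\nabla\Phi^a
+\frac{g_i}{2F}\tau_i^a\,\bm\sigma_i\cdot\left(\bm\nabla\pi^a+\bm v_i\dot\pi^a\right)
-\frac{1}{2F^2}(\tau_i\times\Phi)^a\dot\pi^a .
\label{lag}
\end{equation}
Here $g_1=-g_2=g$ by $G$ parity. The last term is the Weinberg--Tomozawa vertex with the derivative moved onto the emitted pion~\cite{KDR,Lensky}.

The recoil term $\bm v_i\dot\pi$ is fixed by Lorentz invariance, since the spin four-vector is $(\bm\sigma\cdot\bm v,\bm\sigma)$ to first order in $\bm v$. It can also be read off from the covariant $D$-exchange graph in Appendix A of Ref.~\cite{Li}. There the propagator of the $D^*$, with momentum $l$, gives
\begin{equation}
\epsilon_Z^\mu\left(-g_{\mu\nu}+\frac{l_\mu l_\nu}{m^2}\right)p_\pi^\nu
\;\longrightarrow\;\bm\epsilon_Z\cdot\left(\bm q-\frac{E}{m}\bm l\right).
\label{cov}
\end{equation}

Let $|0\rangle$ be the singlet of the two light spins and $|j\rangle=\frac12(\sigma_1-\sigma_2)^j|0\rangle$ the triplet. We denote the on-shell couplings of $Z$ to $D\bar D^*+\mathrm{c.c.}$ and $D^*\bar D^*$ by $z_1$ and $z_2$. They are normalized so that an open channel with momentum $k$ has width
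\begin{equation}
\Gamma_{\rm open}=\frac{mk}{2\pi}|z_\alpha|^2 .
\end{equation}
Each channel is an equal mixture of heavy spin 0 and heavy spin 1~\cite{Bondar}. Only the second part can reach the $\psi$. It has light spin $|0\rangle$ and, with a suitable phase convention, coupling $(z_1+z_2)/\sqrt2$.

The $\psi$ couples to an isoscalar pair with heavy spin 1 and light state $p^j|j\rangle$, where $\bm p$ is the relative momentum. We use the coupling $g_\psi\equiv g_{\psi DD}$ of Ref.~\cite{Li}, whose covariant $\psi D^0\bar D^0$ vertex is $2g_\psi\,\bm\epsilon_\psi\cdot\bm p$. There are two light flavors, and the $D\bar D:D\bar D^*:D^*\bar D^*$ weights are $1:4:7$. The full vertex in nonrelativistic normalization is therefore $2g_\psi\,p^j|j\rangle/(m\sqrt{M_\psi})$.

\subsection{Reduction to radial integrals}

Put $\bm r=\bm x_1-\bm x_2$. By Eq.~(\ref{lag}), the static field of meson 1 at the position of meson 2 is
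\begin{equation}
\Phi^a=-\frac{g_1}{2F}\,\tau_1^a\,\frac{\bm\sigma_1\cdot\hat{\bm r}}{4\pi r^2}.
\label{field}
\end{equation}
For $r>0$ this gives the potential
\begin{equation}
mV=-\frac{g^2\lambda}{4}\,\tau_1\cdot\tau_2\,\frac{S_{12}}{r^3},\qquad
S_{12}=3\,\bm\sigma_1\cdot\hat{\bm r}\,\bm\sigma_2\cdot\hat{\bm r}-\bm\sigma_1\cdot\bm\sigma_2 .
\end{equation}
It vanishes on the initial state $|0\rangle$. On the final state $\hat r^j|j\rangle$ one has $S_{12}=-4$ and $\tau_1\cdot\tau_2=-3$, so it is attractive.

Summing the ladders amounts to solving the Schr\"odinger equation. Contact interactions serve only to fix the masses and couplings. Up to phases, the wave functions at $r>0$ are
\begin{equation}
\Psi_Z=\frac{m(z_1+z_2)}{\sqrt2}\,\frac{e^{-\gamma r}}{4\pi r}\,|0\rangle,\qquad
\Psi_\psi=\frac{2g_\psi}{\sqrt{M_\psi}}\,\frac{u(r)}{4\pi r}\,\hat r^j|j\rangle,
\label{wf}
\end{equation}
where
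\begin{equation}
u''=\left(\kappa^2+\frac{2}{r^2}-\frac{\beta}{r^3}\right)u,\qquad
\beta=3g^2\lambda,\qquad u\sim\kappa e^{-\kappa r}\quad(r\to\infty).
\label{ode}
\end{equation}
The condition at infinity says that $g_\psi$ is the on-shell coupling. It determines $u$ uniquely.

The one-body emission vertex is proportional to $g_i\tau_i^a\,\bm\sigma_i\cdot(\bm q-E\bm v_i)\,e^{-i\bm q\cdot\bm x_i}$, with $\bm x_{1,2}=\pm\bm r/2$ and $\bm v_{1,2}=\mp i\bm\nabla/m$. The two-body vertex follows by inserting Eq.~(\ref{field}) into the last term of $L_2$ and adding $1\leftrightarrow2$.

For a transition from isospin 1 to isospin 0 we have $\tau_2^a\to-\tau_1^a$. Moreover, $[\tau_1\cdot\tau_2,\tau_1^a]=-2i(\tau_2\times\tau_1)^a$ implies $(\tau_2\times\tau_1)^a\to-2i\tau_1^a$. Rescattering thus replaces $\bm\nabla$ by $\bm\nabla+\lambda\hat{\bm r}/r^2$. Only the part odd in $\bm r$ connects the states (\ref{wf}). At leading power, and up to a phase, it is
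\begin{equation}
{\cal O}^a=\frac{g}{2F}\,\tau_1^a\,(\bm\sigma_1-\bm\sigma_2)\cdot
\left[\frac12\,\bm q\,(\bm q\cdot\bm r)-\frac{E}{m}\left(\bm\nabla+\lambda\frac{\hat{\bm r}}{r^2}\right)\right].
\label{op}
\end{equation}
For $r\sim1/\kappa$ all three terms are of order $mv^3$.

The isospin matrix element is unity, and $\langle j|(\sigma_1-\sigma_2)^i|0\rangle=2\delta^{ij}$. The angular integral then gives
\begin{equation}
{\cal M}=\frac{g\,g_\psi\,m\,(z_1+z_2)}{6\pi F\sqrt{2M_\psi}}\;{\cal S}\;\bm\epsilon_Z\cdot\bm\epsilon_\psi^*,\qquad
{\cal S}=q^2J+\frac{3E}{m}\,(K-\lambda N),
\label{S}
\end{equation}
with
\begin{equation}
J=\frac12\int dr\,r\,u\,e^{-\gamma r},\qquad
K=\int dr\left(\gamma+\frac1r\right)u\,e^{-\gamma r},\qquad
N=\int\frac{dr}{r^2}\,u\,e^{-\gamma r}.
\label{JKN}
\end{equation}
The width is $|{\cal M}|^2qM_\psi/(2\pi M_Z)$. With $M_Z\simeq2m$ it becomes
\begin{equation}
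\Gamma(Z\to\psi\pi)=\left(\frac{g\,g_\psi}{12\pi F}\right)^2\frac{m\,q}{2\pi}\,|z_1+z_2|^2\,|{\cal S}|^2 .
\label{width}
\end{equation}

\subsection{One and two loops}

Without the ladders, $u=(\kappa+1/r)e^{-\kappa r}$. Then $J$ and $K$ give the triangle graphs, and $N$ gives the two-loop rescattering graph estimated in Ref.~\cite{Cleven13}. Integrate over $r>\rho$, drop terms that vanish with $\rho$, and put $\eta=\gamma+\kappa$. The result is
\begin{eqnarray}
J&=&\frac{\gamma+2\kappa}{2\eta^2},\qquad\qquad K=\frac1\rho-\eta+\frac{\gamma\kappa}{\eta},\nonumber\\
N&=&\frac{1}{2\rho^2}-\frac{\gamma}{\rho}+\frac{\eta(3\gamma-\kappa)}{4}
+\frac{\kappa^2-\gamma^2}{2}\ln\left(e^{\gamma_E}\rho\,\eta\right),
\label{pert}
\end{eqnarray}
where $\gamma_E$ is Euler's constant.

The NREFT amplitudes of Refs.~\cite{Li,Cleven13} correspond to the term $q^2J$ alone. At threshold it equals $q^2/\kappa$, while the finite part of the recoil term is $-3E^2/\kappa$. The omitted term is thus the larger one, and it does not vanish as $q\to0$. By Eq.~(\ref{cov}), the covariant and nonrelativistic triangles compared in Ref.~\cite{Li} differ already at leading order.

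\subsection{All orders}

Expanding $u$ in $\beta/r$ only produces stronger divergences. The exact solution behaves differently: near the origin it is proportional to $r^{3/4}\cos(2\sqrt{\beta/r}+\mathrm{const})$.

To define the sum, switch off pion exchange for $r<\rho$, both in $V$ and in Eq.~(\ref{op}). Inside this radius allow arbitrary central potentials in the two channels, subject to $m|U|\le C/\rho^2$ with $C$ fixed. Adjust them to keep the masses and on-shell couplings unchanged. They may depend on energy, so that the couplings can be chosen independently of the masses, as for a state with a compact core. Square wells are an example.

Our main result is the following. \emph{For every $g\neq0$ and every such regulator, the amplitude converges as $\rho\to0$, with an error $O(\rho^{1/4})$, to}
\begin{equation}
\boxed{\;{\cal S}=\left(q^2-\frac{2Eb}{g^2}\right)J+\left(3-\frac{2}{g^2}\right)\frac{E}{m}\,K\;}
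\label{main}
\end{equation}
\emph{Here $J$ and $K$ are the integrals (\ref{JKN}) over $0<r<\infty$, with $u$ from Eq.~(\ref{ode}). They converge absolutely.}

The key step is an exact identity. With $\chi=re^{-\gamma r}$, Eq.~(\ref{ode}) gives
\begin{equation}
(u'\chi-u\chi')'=\left[(\kappa^2-\gamma^2)r+2\gamma+\frac2r-\frac{\beta}{r^2}\right]u\,e^{-\gamma r}.
\end{equation}
Integrating over $r>\rho$, which we indicate by a subscript, yields
\begin{equation}
\beta N_\rho=2mb\,J_\rho+2K_\rho+(u'\chi-u\chi')\big|_{r=\rho}.
\label{siegert}
\end{equation}
Appendix~\ref{app:A} shows that $J_\rho$ and $K_\rho$ converge, and that both the boundary term and the contribution of $r<\rho$ are $O(\rho^{1/4})$. Since $\lambda/\beta=1/(3g^2)$, Eq.~(\ref{main}) follows from Eq.~(\ref{S}).

The large factor $\lambda$ in the rescattering operator has cancelled against the strength of the tensor force. The resulting $1/g^2$ cannot be seen at any finite order of the loop expansion.

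\subsection{Closed form}

The remaining integrals are governed by
\begin{equation}
\xi=(\beta\kappa)^{1/3},\qquad r_0=\xi/\kappa .
\end{equation}
At the distance $r_0$ the pion potential equals the binding energy. Let $\varphi$ be the weight multiplying $u$ in $J$ or $K$. Appendix~\ref{app:B} shows that, for large $\xi$ at fixed $\gamma r_0$,
\begin{equation}
\int_0^\infty u\,\varphi\,dr={\cal N}\left[1+\frac{d(r\partial_r)}{\xi^2}+O(\xi^{-3})\right]\varphi\,\Big|_{r=r_0},
\qquad d(s)=\frac{(s-2)(s+1)(s+4)}{9},
\label{reflect}
\end{equation}
where
\begin{equation}
{\cal N}=2\sqrt{\frac{\pi\xi}{3}}\;e^{-c_0\xi+c_1/\xi},\qquad
c_0=\frac{\sqrt\pi\,\Gamma(2/3)}{2\,\Gamma(7/6)}\simeq1.2936,\qquad
c_1=\frac{7\sqrt\pi\,\Gamma(1/3)}{18\,\Gamma(5/6)}\simeq1.6359 .
\label{norm}
\end{equation}
The transition therefore takes place near $r_0$, a distance fixed by $g$, $F$ and the masses. For a state at threshold, $\gamma=0$ and $b=\kappa^2/m$, so that
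\begin{equation}
{\cal S}=\frac{{\cal N}r_0}{2}\left[\left(q^2-\frac{2Eb}{g^2}\right)\left(1-\frac{10}{9\xi^2}\right)
+\left(6-\frac{4}{g^2}\right)\frac{Eb}{\xi^2}+O\!\left(\frac{E^2}{\xi^3}\right)\right].
\label{closed}
\end{equation}
Above threshold the leading term acquires the phase $e^{ikr_0}$.

\section{Numerical results}
\label{sec:num}

We take the couplings used in Ref.~\cite{Li}:
\begin{equation}
g=0.59,\qquad \sqrt2F=132~\mathrm{MeV},\qquad g_{J/\psi}=7.65,\qquad g_{\psi'}/g_{J/\psi}=0.9 .
\end{equation}
The value of $g_{J/\psi}$ comes from vector meson dominance, and neither charmonium coupling has been measured. With the spin-averaged mass $m=1.973$~GeV we have $\beta=18.8$~GeV$^{-1}$ and
\begin{eqnarray}
J/\psi:&&\quad\kappa=1.294~\mathrm{GeV},\quad\xi=2.90,\quad r_0=0.44~\mathrm{fm},\quad{\cal N}=0.144,\nonumber\\
\psi':&&\quad\kappa=0.716~\mathrm{GeV},\quad\xi=2.38,\quad r_0=0.66~\mathrm{fm},\quad{\cal N}=0.289 .
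\end{eqnarray}
The neglected order $\xi^{-3}$ is 4\% and 7\%, respectively.

The entries of Table~\ref{tab} follow by substitution into Eqs.~(\ref{width}) and (\ref{closed}). We use $b=\kappa^2/m$ and the physical $E$ and $q$ for $M_{Z_c}=3887.1$~MeV and $M_{Z_c'}=4024.1$~MeV. The open-charm momenta, measured from the physical thresholds, are $k=0.149$ and $0.118$~GeV.

As in Ref.~\cite{Cleven13}, each state is coupled only to its nearby channel. The NREFT amplitude of Ref.~\cite{Li} corresponds instead to $z_1=-z_2$ and survives only through the $D^*$--$D$ splitting. Its numbers are therefore not those of our one-loop columns.

\begin{table}[h]
\caption{Amplitudes and widths relative to open charm. ``One loop'' denotes the usual NREFT term ${\cal S}=q^2/\kappa$. $E$, $q$ and ${\cal S}$ are in GeV.}
\label{tab}
\begin{tabular}{lcccccc}
\hline
 & & & \multicolumn{2}{c}{${\cal S}$} & \multicolumn{2}{c}{$\Gamma/\Gamma_{\rm open}$}\\
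 & $E$ & $q$ & one loop & all orders & one loop & all orders\\
\hline
$Z_c\to J/\psi\pi$ & 0.712 & 0.699 & 0.38 & $-0.48$ & 1.1 & 1.8\\
$Z_c\to\psi'\pi$ & 0.198 & 0.141 & 0.028 & $-0.13$ & 0.0010 & 0.021\\
$Z_c'\to J/\psi\pi$ & 0.823 & 0.811 & 0.51 & $-0.54$ & 2.9 & 3.4\\
$Z_c'\to\psi'\pi$ & 0.326 & 0.295 & 0.12 & $-0.19$ & 0.049 & 0.13\\
\hline
\end{tabular}
\end{table}

The amplitude changes sign in every channel. The largest change in a rate is for $Z_c\to\psi'\pi$, which grows by a factor of about 20, because the width now vanishes at the $\psi\pi$ threshold as $q$ and not as $q^5$.

The couplings $z_1$ and $z_2$ cancel in the ratios ${\rm R}_Z=\Gamma(Z\to J/\psi\pi)/\Gamma(Z\to\psi'\pi)$ introduced in Ref.~\cite{Li}, provided $z_1+z_2\neq0$. We find
\begin{equation}
{\rm R}_{Z_c}\simeq68\left(\frac{g_{J/\psi}}{g_{\psi'}}\right)^2\simeq83,\qquad
{\rm R}_{Z_c'}\simeq22\left(\frac{g_{J/\psi}}{g_{\psi'}}\right)^2\simeq27,\qquad
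\frac{{\rm R}_{Z_c}}{{\rm R}_{Z_c'}}\simeq3 .
\label{ratios}
\end{equation}
The last quotient is free of the charmonium couplings as well. The usual one-loop term gives 19 for it.

These are leading-order values, and three corrections limit their accuracy.
\begin{enumerate}
\item The velocity is not very small: $v=0.36$ for $\psi'$ and $v=0.66$ for $J/\psi$.
\item Spin symmetry is broken. As an indication, replacing $b$ by the physical $E$ in Eq.~(\ref{closed}) changes the amplitudes by up to about 30\%.
\item A local $Z\psi\pi$ coupling is allowed, although it is no longer required. Its natural size can be estimated from the boundary term in Eq.~(\ref{siegert}). For $\rho\ll r_0$ and large $\xi$, the envelope of that term relative to $2mbJ$ is $\sqrt{3/(\pi\xi)}\,(\rho/r_0)^{1/4}\simeq0.6\,(\rho/r_0)^{1/4}$. Physics at a few tenths of a fermi could thus change an amplitude by about one half.
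\end{enumerate}
We therefore expect the widths to be uncertain by a factor of a few.

BESIII finds $\Gamma(Z_c\to D\bar D^*)/\Gamma(Z_c\to J/\psi\pi)=6.2\pm1.1\pm2.7$~\cite{BESDD}. The first line of Table~\ref{tab} exceeds the corresponding central value by an order of magnitude. At leading order, that value requires $g_{J/\psi}\simeq2.3$, well below the vector-dominance estimate.

For the upper state, BESIII finds $\Gamma(J/\psi\pi)/\Gamma(D^*\bar D^*)=(3.6\pm0.6\pm1.6)\times10^{-3}$~\cite{BES26}. No common $g_{J/\psi}$ describes both measurements with single-channel couplings, at one loop or after resummation. Our calculation does not explain this difference, which Ref.~\cite{Ye26} attributes to strong spin-symmetry breaking. The $Z_c'$ entries should be read as the spin-symmetric reference values.

\section{Summary}
\label{sec:sum}

We have calculated $Z_c^{(\prime)}\to J/\psi\pi$ and $\psi'\pi$ at leading power in the meson velocity, including pion exchange to all orders. The complete triangle contains a recoil term missing from the usual NREFT amplitude. This term and the two-loop rescattering graph, given in Eq.~(\ref{pert}), both diverge.

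Once the tensor force in the final state is resummed, the amplitude has the regulator-independent limit (\ref{main}), with the closed form (\ref{closed}). The form-factor parameter of the loop model is eliminated, and no leading-order transition counterterm takes its place. The new operators are odd under parity and do not enter the $h_c\pi$ mode at leading power; we have not resummed that mode.

For charm the corrections are substantial, and the small $Z_c'\to J/\psi\pi$ rate remains unexplained. The formulas apply equally to $Z_b^{(\prime)}\to\Upsilon(nS)\pi$, where $v$ is smaller, $\xi$ is larger and spin symmetry is more accurate.

\appendix

\section{Removal of the cutoff}
\label{app:A}

For $r>\rho$ the wave functions are given exactly by Eqs.~(\ref{wf}) and (\ref{ode}), because the masses and asymptotic normalizations are held fixed.

Put $t=2\sqrt{\beta/r}$ and $u=r^{3/4}h(t)$. Equation~(\ref{ode}) becomes
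\begin{equation}
\frac{d^2h}{dt^2}+\left(1-\frac{35}{4t^2}-\frac{64\beta^2\kappa^2}{t^6}\right)h=0 .
\end{equation}
The last two terms in the bracket are integrable at $t=\infty$. By Gronwall's inequality, $h$ and $dh/dt$ are bounded there. Hence
\begin{equation}
u=O(r^{3/4}),\qquad u'=O(r^{-3/4})\qquad(r\to0).
\end{equation}
It follows that $J$ and $K$ converge absolutely, with $J-J_\rho=O(\rho^{11/4})$ and $K-K_\rho=O(\rho^{3/4})$. Since $\chi=O(r)$, the boundary term in Eq.~(\ref{siegert}) is $O(\rho^{1/4})$. Convergence at infinity follows from $\mathrm{Re}\,\gamma>-\kappa$.

It remains to bound the interior. In the variable $x=r/\rho$, the $P$-wave function obeys $u_{xx}=(2/x^2+m\rho^2U)u$, with $|m\rho^2U|\le C$. For $x<x_0=\min(1,\sqrt{2/C})$ the bracket is positive, so the modulus of the regular solution increases with $x$. On $[x_0,1]$ the coefficients are bounded independently of $\rho$. Gronwall's inequality then gives
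\begin{equation}
\sup_{r\le\rho}|u|\le C'\left(|u(\rho)|+\rho|u'(\rho)|\right)=O(\rho^{1/4}).
\end{equation}

Let $u_Z$ be the regular $S$-wave function that joins $e^{-\gamma r}$ at $r=\rho$. Gronwall's inequality on $0\le x\le1$ gives $u_Z'=O(1/\rho)$, and so $u_Z/r=O(1/\rho)$. From $[r^2(u_Z/r)']'=r\,mU\,u_Z$ we also obtain $(u_Z/r)'=O(1/\rho^2)$. The interior contribution to ${\cal S}$ is therefore
\begin{equation}
\int_0^\rho dr\;r\,u\left(\frac{q^2r}{2}-\frac{3E}{m}\frac{d}{dr}\right)\frac{u_Z}{r}=O(\rho^{1/4}).
\end{equation}
This completes the proof of Eq.~(\ref{main}).

\section{Expansion about the turning point}
\label{app:B}

In this appendix $x=r/r_0$ and $f=1-x^{-3}$. Equation~(\ref{ode}) reads $u_{xx}=(\xi^2f+2/x^2)u$. Define $y$ by
\begin{equation}
\frac{2}{\sqrt3}\,y^{3/2}=\int_1^x\sqrt f\,dx ,
\end{equation}
continued analytically to $x<1$. This maps $0<x<\infty$ onto the real line. With a dot for $d/dy$, we have $f\dot x^2=3y$. Writing $u={\cal C}\,\dot x^{1/2}W$ and $\nu^2=3\xi^2$ gives
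\begin{equation}
\ddot W=(\nu^2y+w)W,\qquad w=\frac{2\dot x^2}{x^2}+\dot x^{1/2}\frac{d^2}{dy^2}\dot x^{-1/2}.
\end{equation}
At the two ends $x\propto y^{3/2}$ and $x\propto|y|^{-3}$. Thus $w$ is smooth and $O(y^{-2})$, with correspondingly decaying derivatives.

Under these conditions Olver's turning-point theorem (Ref.~\cite{Olver}, Chap.~11, Sec.~7) gives the decaying solution as
\begin{equation}
W={\rm Ai}(\nu^{2/3}y)\left[1+\frac{yB_0^2-\dot B_0}{2\nu^2}+\dots\right]
+\frac{{\rm Ai}'(\nu^{2/3}y)}{\nu^{4/3}}\left[B_0+\dots\right],\qquad
B_0=\frac{1}{2\sqrt y}\int_0^y\frac{w(t)\,dt}{\sqrt t}.
\label{olver}
\end{equation}
Both brackets are series in $\nu^{-2}$. The expansion holds to any order. Its remainder is bounded, uniformly in $y$, by the first omitted power of $1/\nu$ times the envelope of the Airy function.

\emph{(i) Normalization.} Let ${\rm B}$ denote Euler's beta function. At large $x$,
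\begin{equation}
\int_1^x\sqrt f\,dx=x-c_0+o(1),\qquad c_0=-\tfrac13{\rm B}(-\tfrac13,\tfrac32).
\end{equation}
In the same limit $W/{\rm Ai}\to e^{-c_1/\xi}[1+O(\xi^{-3})]$, where $c_1=\frac12\int_0^\infty w\,dy/\sqrt{3y}$. To evaluate $c_1$, use
\begin{equation}
w=\frac{5}{16y^2}+\dot x^2\left[\frac{2}{x^2}-f^{1/4}\frac{d^2}{dx^2}f^{-1/4}\right]
\end{equation}
and take Hadamard finite parts term by term. This is legitimate because only half-integer powers occur at the endpoint. The first term contributes zero. After one integration by parts, the rest gives
\begin{equation}
c_1=\frac12\,{\rm f.p.}\!\int_1^\infty\left(\frac{2}{x^2f^{1/2}}+\frac{9}{16x^8f^{5/2}}\right)dx
=\tfrac13{\rm B}(\tfrac13,\tfrac12)+\tfrac{3}{32}{\rm B}(\tfrac73,-\tfrac32)
=\tfrac{7}{18}{\rm B}(\tfrac13,\tfrac12).
\end{equation}
Now use ${\rm Ai}(t)\sim t^{-1/4}e^{-2t^{3/2}/3}/(2\sqrt\pi)$ and $u\sim\kappa e^{-\kappa r}$. This fixes
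\begin{equation}
r_0\,{\cal C}\,\nu^{-2/3}={\cal N}\,[1+O(\xi^{-3})],
\end{equation}
with ${\cal N}$ as in Eq.~(\ref{norm}). For $r\ll r_0$ the envelope of $u$ is then $\kappa{\cal N}\sqrt{3/(\pi\xi)}\,(r/r_0)^{3/4}$, which gives the estimate of the boundary term in Sec.~\ref{sec:num}.

\emph{(ii) Overlap.} We have $\int u\varphi\,dr=r_0{\cal C}\int WG\,dy$, with $G=\dot x^{3/2}\varphi$. For $\varphi=O(1/r)$ at the origin, the integral of the Airy envelope against $|G|$ converges. It exceeds the scale $\nu^{-2/3}$ of the result only by a factor $\nu^{1/2}$. The remainder in Eq.~(\ref{olver}) is therefore negligible once the expansion is carried through order $\nu^{-4}$.

In the explicit terms, repeated integration by parts shows that regions away from $y=0$ contribute less than any power of $1/\nu$. The moments $\int t^n{\rm Ai}(t)\,dt$, understood as oscillatory integrals, are $1,0,0,2,0,0$ for $n=0,\dots,5$. Since $B_0(0)=w(0)$ and $\dot B_0(0)=\dot w(0)/3$, we obtain
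\begin{equation}
\int WG\,dy=\nu^{-2/3}\left[G+\frac{1}{\xi^2}\left(\frac{\dddot G}{9}-\frac{w\dot G}{3}-\frac{\dot wG}{6}\right)+O(\xi^{-4})\right]_{y=0}.
\label{airy}
\end{equation}

Solving $f\dot x^2=3y$ in a power series gives
\begin{equation}
x=1+y+\frac25y^2+\frac{2}{75}y^3-\frac{89}{3375}y^4+\dots,\qquad
w=\frac{12}{5}-\frac{224}{225}\,y+\dots
\end{equation}
For $\varphi=x^s$ it follows that
\begin{equation}
\ln G=\left(s+\frac65\right)y-\left(\frac{s}{10}+\frac{9}{25}\right)y^2+\left(\frac{2}{1125}-\frac{s}{25}\right)y^3+\dots
\end{equation}
The coefficient of $\xi^{-2}$ in Eq.~(\ref{airy}) is then $(s^3+3s^2-6s-8)/9=d(s)$. This coefficient is a third-order differential operator acting on $\varphi$ at $x=1$, so its action on powers determines it. Equation~(\ref{reflect}) follows.

As a check, Eq.~(\ref{ode}) implies that the moments $\mu_s=\int r^su\,dr$ obey
\begin{equation}
\kappa^2\mu_s=\beta\mu_{s-3}+(s-2)(s+1)\mu_{s-2},\qquad s\ge1 .
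\end{equation}
This requires $d(s)-d(s-3)=(s-2)(s+1)$, which the polynomial in Eq.~(\ref{reflect}) satisfies.

\end{document}
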